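\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,url}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Fp}{{\mathbf{F}_p}}
\newcommand{\Fpt}{{\mathbf{F}^\times_p}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\st}{\mathrm{ST}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hypk}{Kl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Curves in boxes beyond the Weil range, and the shape of modular hyperbolas}
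\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weil's bound shows that the points of a plane curve modulo $p$ are
equidistributed in all squares of side $p^{3/4+\eps}$. We prove that,
in every non-degenerate family $F(x,y)=a$, almost all curves are
equidistributed in \emph{all} squares of side $p^{5/7+\eps}$. For the
modular hyperbolas $xy=a$, we reach all boxes of area $p^{11/8+\eps}$,
in place of $p^{3/2+\eps}$. We also show that the error term for the
hyperbola, as a function of the box, converges in law to an explicit
random Fourier series in two variables, and we deduce the limiting
distribution of the discrepancy.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $F\in\Zz[X,Y]$, a prime $p$ and $a\in\Fp$, let
$$
C_a=\{(x,y)\in\mathbf{F}_p^2\,\mid\, F(x,y)=a\}.
$$
An \emph{interval} of $\Fp$ is the image of a set of at most $p$
consecutive integers, and a \emph{box} is a product $B=I\times J$ of
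two intervals. Its sides are $|I|$ and $|J|$, and its area is $|B|$.
This paper is about the error term
$$
E_a(B)=|C_a\cap B|-\frac{|B|}{p},
$$
regarded as a function of the box. The main example is $F=XY$. The
curve $C_a$ is then a \emph{modular hyperbola}, and the Fourier
coefficients of the error term are given by the Kloosterman sums
$$
\hypk_p(a)=\frac{1}{\sqrt p}\sum_{x\in\Fpt}\psi_p(ax+\bar x),
\qquad \psi_p(z)=e(z/p)=e^{2i\pi z/p}.
$$
Thus $E_a$ is a two-dimensional relative of the Kloosterman paths of
Kowalski and Sawin~\cite{ks}.

If $F-a$ is absolutely irreducible of degree at least $2$, completion
and the bounds of Weil and Bombieri~\cite{bombieri} give
\begin{equation}\label{eq-weil}
E_a(B)\ll \sqrt p\,(\log p)^2.
\end{equation}
This is an asymptotic formula for all boxes of area $p^{3/2+\eps}$,
hence for all squares of side $p^{3/4+\eps}$. Lowering the exponent
$3/4$ is a long-standing problem, already for the hyperbola (see the
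survey~\cite{shparlinski}). We lower it for almost all values of $a$,
with no exceptional box.

We say that $F$ is \emph{non-degenerate} if $F-a$ is irreducible over
$\Cc$ for at least one $a\in\Cc$, and if the polynomials $1$,
$\partial_XF$, $\partial_YF$ are linearly independent. Examples are
$XY$, $X^2+Y^2$, and $Y^2-f(X)$ for any $f$ of degree at least $2$.

\begin{theorem}\label{th-main}
Let $F\in\Zz[X,Y]$ be non-degenerate and let $0<\eps<1/8$.
\par
\emph{(1)} For every prime $p$, and for all $a\in\Fp$ with at most
$O(p^{1-\eps})$ exceptions, the inequality
\begin{equation}\label{eq-equi}
\Bigl||C_a\cap B|-\frac{|B|}{p}\Bigr|\leq p^{-\eps/2}\,\frac{|B|}{p}
\end{equation}
holds for every box $B$ whose sides are at least $p^{5/7+\eps}$.
\par
\emph{(2)} Let $F=XY$. For every prime $p$, and for all $a\in\Fp$ with
at most $O(p^{1-\eps})$ exceptions, \emph{(\ref{eq-equi})} holds for
every box $B$ of area at least $p^{11/8+\eps}$, whatever its shape.
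\par
The implied constants depend only on $F$ and $\eps$.
\end{theorem}

\begin{remark}
(1) The point of the theorem is the order of the quantifiers. For the
hyperbola, boxes of area $p^{1+\eps}$ can be handled by variance
estimates, provided that one either fixes the box and discards a few
values of $a$ (see~\cite{acz,shparlinski}), or fixes $a$ and discards
a few boxes (see~\cite{gks,humphries}). These estimates show that a
box of area $A$ is exceptional with probability at most about $p/A$.
It takes $p^2/A$ such boxes to cover the plane, so they control all
boxes only when $A>p^{3/2}$, which is again the range
of~(\ref{eq-weil}). For every $a$ and every small box, there are
non-trivial upper bounds, such as those of Cilleruelo and
Garaev~\cite{cg}, but these do not produce points.
\par
(2) Both conditions on $F$ are natural. If the first fails, all the
curves are reducible. If the first holds and the second fails, then
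$F$ is linear or has a directional derivative equal to a non-zero
constant. The curves are then translates of each other, and varying
$a$ achieves nothing.
\end{remark}

Theorem~\ref{th-main} is a consequence of the following maximal
inequalities. On average over $a$, they improve~(\ref{eq-weil}) by a
power of $p$ as soon as the boxes are smaller than the whole plane by
a power of $p$.

\begin{theorem}\label{th-max}
\emph{(1)} Let $F$ be non-degenerate. For every prime $p$, there is a
set $U_p\subset\Fp$, whose complement has $O(1)$ elements, such that
$$
\Bigl(\frac1p\sum_{a\in U_p}\ \max_{|I|,|J|\leq H}
|E_a(I\times J)|^4\Bigr)^{1/4}\ll (pH)^{1/4}(\log p)^2
$$
for $\sqrt p\leq H\leq p$. The implied constants depend only on $F$.
\par
\emph{(2)} Let $F=XY$. For $1\leq A\leq p^2$, we have
$$
\Bigl(\frac1{p-1}\sum_{a\in\Fpt}\ \max_{|B|\leq A}|E_a(B)|^4\Bigr)^{1/4}
\ll A^{1/4}\log\frac{2p^2}{A}+p^{3/8}(\log p)^2,
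$$
with an absolute implied constant.
\end{theorem}

For $A=p^2$, the last bound is $O(\sqrt p)$, without any logarithm.
At this scale the error term has a limit. Take $F=XY$, put
$$
\Delta_p\Bigl(\frac ip,\frac jp;a\Bigr)=
\frac{1}{\sqrt p}\,E_a(\{1,\ldots,i\}\times\{1,\ldots,j\})
\qquad (0\leq i,j\leq p),
$$
and extend this function to $[0,1]^2$ by bilinear interpolation on
each cell of the grid. When $a$ is chosen uniformly in $\Fpt$, we
obtain a random element $\Delta_p$ of the Banach space $C([0,1]^2)$.

\begin{theorem}\label{th-limit}
Let $(\st_k)_{k\neq0}$ be independent random variables, indexed by the
non-zero integers, each having the Sato-Tate law
$\frac{1}{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$.
\par
\emph{(1)} The random series
$$
\Delta(s,t)=\sum_{m,n\neq0}\beta(m;s)\beta(n;t)\,\st_{mn},
\qquad \beta(m;s)=\frac{1-e(-ms)}{2i\pi m},
$$
summed over $|m|,|n|\leq 2^j$ with $j\to+\infty$, converges almost
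surely uniformly on $[0,1]^2$.
\par
\emph{(2)} As $p\to+\infty$, the random functions $\Delta_p$ converge
in law to $\Delta$ in $C([0,1]^2)$.
\end{theorem}

In particular, we can describe the discrepancy
$D_p(a)=\max_B|E_a(B)|$ of the modular hyperbola.

\begin{theorem}\label{th-tails}
As $p\to+\infty$, the random variables $D_p/\sqrt p$ converge in law
to a random variable $D$, which is almost surely positive. We have
$$
\frac1{p-1}\sum_{a\in\Fpt}D_p(a)\sim\expect(D)\sqrt p,
$$
and there is a constant $c>0$ such that, for all large $T$,
$$
\exp(-\exp(c\sqrt T))\leq\proba(D\geq T)\leq\exp(-\exp(c^{-1}\sqrt T)).
$$
\end{theorem}

The proofs combine two facts.

(1) As functions of $a$, four Fourier coefficients of $C_a$ are
uncorrelated, up to an error $O(p^{-1/2})$, unless the frequencies are
special. For the hyperbola, this is the independence of Kloosterman
sheaves. For a general $F$, we deduce it from a dimension count, with
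no knowledge of monodromy groups.

(2) The error $p^{-1/2}$ need not be paid once for each box. On a
dyadic block of frequencies, the error term is a trigonometric
polynomial in the position of the box. Bounding its supremum by its
$L^4$-norm costs the number of distinguishable positions. But the
integration forces the four frequencies to add up to zero, and this
recovers the same factor. No estimate for short exponential sums is
required.

These results fall short of the two deepest questions raised
in~\cite{ks}. We obtain no new bound for an individual short sum, and
no information about a prescribed value of $a$. Nor do we make
progress on the horizontal problem~\cite[\S5.1]{ks}, where $a$ is
fixed and $p$ varies. The average over $a$ is essential throughout.

Section~\ref{sec-finite} constructs $\Delta$ and treats a fixed finite
set of frequencies. Section~\ref{sec-tight} contains the maximal
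inequality and the proofs of Theorems~\ref{th-max}
and~\ref{th-limit}. Theorems~\ref{th-main} and~\ref{th-tails} are
deduced in Section~\ref{sec-applis}. Section~\ref{sec-other} discusses
open questions and earlier work.

\subsection*{Notation.}
We assume that $p$ is odd, as we may. The letters $L$, $M$, $N$ denote
powers of $2$, including $1$. The sets
$$
\mathcal D_1=\{-1,0,1\},\qquad
\mathcal D_M=\{m\in\Zz\,\mid\, M/2<|m|\leq M\}\quad (M\geq2)
$$
form a partition of $\Zz$. We write $\|\cdot\|_\infty$ for the
supremum norm on $[0,1]^2$, and $[Z]_q=\expect(|Z|^q)^{1/q}$ for a
random variable $Z$. The divisor function is $\tau$.

Let $S(\theta,\eta)$ be a trigonometric polynomial with frequencies in
$[-M,M]\times[-N,N]$. For an integer $r\geq1$, the polynomial $S^r$
has at most $9r^2MN$ frequencies, so the Cauchy-Schwarz inequality and
Parseval's formula give Nikolskii's inequality
\begin{equation}\label{eq-nik}
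\|S\|_\infty^{2r}\leq 9r^2MN\int_0^1\!\!\int_0^1
|S(\theta,\eta)|^{2r}\,d\theta\, d\eta.
\end{equation}

\section{Proof of convergence for finitely many frequencies}
\label{sec-finite}

We start with the partial sums
$$
\Delta^{L}(s,t)=\sum_{0<|m|,|n|\leq L}\beta(m;s)\beta(n;t)\,\st_{mn}.
$$
They are real, by the symmetry $(m,n)\mapsto(-m,-n)$. The next result
contains Theorem~\ref{th-limit}~(1).

\begin{proposition}\label{pr-limit}
Almost surely, $\Delta^L$ converges uniformly to a continuous function
$\Delta$. There are absolute constants $C_1$ and $C_2$ such that
\begin{equation}\label{eq-series}
\|\Delta^L\|_\infty\leq C_1(\log 2L)^2,\qquad
\bigl[\|\Delta-\Delta^L\|_\infty\bigr]_{2r}\leq C_2\sqrt r\,L^{-1/4}
\end{equation}
for all $L$ and all integers $r\geq3$.
\end{proposition}

\begin{proof}
The first bound follows from $|\st_k|\leq2$ and
$|\beta(m;s)|\leq1/|m|$. For the second, fix $M$ and $N$, put $Y=MN$,
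and let
$$
S(\theta,\eta)=
\sum_{\substack{m\in\mathcal D_M,\ n\in\mathcal D_N\\ mn\neq0}}
\frac{M}{2i\pi m}\,\frac{N}{2i\pi n}\,e(m\theta+n\eta)\,\st_{mn}
=\sum_{k\neq0}w_k(\theta,\eta)\,\st_k .
$$
The block $\mathcal D_M\times\mathcal D_N$ contributes to $\Delta$ a
function of supremum norm at most $4Y^{-1}\|S\|_\infty$.

The coefficients in the double sum have modulus at most $1$. Hence
$\sum_k|w_k|\leq4Y$. Moreover $w_k=0$ for $|k|>Y$, and
$|w_k|\leq2\tau(|k|)\ll Y^{1/8}$ otherwise. The variables $\st_k$ are
independent, symmetric and bounded, so Khintchine's inequality gives
$$
[S(\theta,\eta)]_{2r}\ll\sqrt r\,\Bigl(\sum_k|w_k|^2\Bigr)^{1/2}
\ll\sqrt r\,Y^{9/16}.
$$
By~(\ref{eq-nik}), for $r\geq3$ we obtain
$$
\bigl[\|S\|_\infty\bigr]_{2r}\ll\sqrt r\,Y^{9/16+1/(2r)}
\leq\sqrt r\,Y^{3/4}.
$$
So each block has norm $O(\sqrt r\,(MN)^{-1/4})$. These bounds are
summable, which proves almost sure uniform convergence. Summing them
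over $\max(M,N)>L$ gives~(\ref{eq-series}).
\end{proof}

The arithmetic counterpart of $\Delta^L$ is
$$
\Delta_p^L(s,t;a)=
\sum_{0<|m|,|n|\leq L}\beta(m;s)\beta(n;t)\hypk_p(amn).
$$

\begin{proposition}\label{pr-finite}
For fixed $L$, the random functions $\Delta_p^L$ converge in law to
$\Delta^L$ in $C([0,1]^2)$ as $p\to+\infty$.
\end{proposition}

\begin{proof}
For $p>2L^2$, the integers $k$ with $0<|k|\leq L^2$ are distinct and
non-zero modulo $p$. By Lemma~\ref{lm-katz} below, every joint moment
of the vector $(\hypk_p(ak))_{0<|k|\leq L^2}$ converges to the
corresponding moment of $(\st_k)_{0<|k|\leq L^2}$. Since
$|\hypk_p|\leq2$ by Weil's bound, the vector converges in law. The
function $\Delta_p^L$ is its image under a linear map independent of
$p$.
\end{proof}

We have used the following known result. It is the case of dilations
in~\cite[Prop.~3.2]{fgkm}, and it rests on the work of
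Deligne~\cite{weilii} and Katz~\cite{katz}.

\begin{lemma}\label{lm-katz}
Let $c_1,\ldots,c_r$ be distinct elements of $\Fpt$, and let
$\mu_1,\ldots,\mu_r$ be positive integers. Then
$$
\frac1{p-1}\sum_{a\in\Fpt}\prod_{j=1}^r\hypk_p(ac_j)^{\mu_j}
=\prod_{j=1}^r\expect(\st_1^{\mu_j})+O(p^{-1/2}),
$$
with an implied constant depending only on $\mu_1+\cdots+\mu_r$. The
main term vanishes unless all the $\mu_j$ are even.
\end{lemma}

\section{Proof of the maximal inequalities and of tightness}
\label{sec-tight}

In this section, frequencies are integers of absolute value less than
$p/2$. We intersect the sets $\mathcal D_M$ with this range, so only
$M<p$ occurs. For an interval $I$, we have
$$
\mathbf 1_I(x)=\sum_{|m|<p/2}\gamma_I(m)\psi_p(mx),\qquad
\gamma_I(m)=\frac1p\sum_{x\in I}\psi_p(-mx).
$$
If $I=\{u+1,\ldots,v\}$ and $m\neq0$, then
\begin{equation}\label{eq-gamma}
\gamma_I(m)=\kappa(m)\bigl(\psi_p(-mu)-\psi_p(-mv)\bigr),\qquad
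\kappa(m)=\frac{1}{p(\psi_p(m)-1)},
\end{equation}
and we have $|\kappa(m)|\leq1/(4|m|)$ and
$\kappa(m)=1/(2i\pi m)+O(1/p)$. For $\mm=(m,n)$, put
$$
S_a(\mm)=\sum_{(x,y)\in C_a}\psi_p(mx+ny).
$$
Then
\begin{equation}\label{eq-fourier}
|C_a\cap(I\times J)|=\sum_{m,n}\gamma_I(m)\gamma_J(n)S_a(m,n).
\end{equation}

The following criterion controls such sums for all boxes at once.

\begin{lemma}[Maximal sums and balanced correlations]\label{lm-max}
Let $K(\mm)$, for $\mm\in\mathcal D_M\times\mathcal D_N$, be random
variables on a finite probability space, with
$K(-\mm)=\overline{K(\mm)}$. Put
$$
Q(M,N)=\sum_{\substack{\mm_1,\ldots,\mm_4\in
\mathcal D_M\times\mathcal D_N\\ \mm_1+\cdots+\mm_4=0}}
\bigl|\expect(K(\mm_1)K(\mm_2)K(\mm_3)K(\mm_4))\bigr|,
$$
the equation being in $\Zz^2$. There is a random variable
$R(M,N)\geq0$ such that
$$
\expect(R(M,N)^4)\ll\frac{Q(M,N)}{(MN)^3},
$$
with an absolute implied constant, and such that, for all intervals
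$I$ and $J$,
$$
\Bigl|\sum_{m\in\mathcal D_M}\sum_{n\in\mathcal D_N}
\gamma_I(m)\gamma_J(n)K(m,n)\Bigr|
\leq\min\Bigl(1,\frac{M|I|}{p}\Bigr)\min\Bigl(1,\frac{N|J|}{p}\Bigr)R(M,N).
$$
\end{lemma}

If $K$ is bounded, then $Q(M,N)\ll(MN)^3$, and summing over the blocks
gives back~(\ref{eq-weil}). Thus any saving in $Q$ improves on the
completion method. The savings that we need are the following.

\begin{lemma}\label{lm-hyp}
Let $a$ be uniform in $\Fpt$. Put $K(m,n)=\hypk_p(amn)$ if $mn\neq0$,
and $K(m,n)=0$ otherwise. Then
$$
Q(M,N)\ll(MN)^2+p^{-1/2}(MN)^3.
$$
\end{lemma}

\begin{lemma}\label{lm-pencil}
Let $F$ be non-degenerate. There exist non-zero polynomials
$G\in\Zz[T]$ and $P\in\Zz[T_1,\ldots,T_6]$ with the following
properties. Let $p$ be large enough, and let
$U_p=\{a\in\Fp\,\mid\,G(a)\neq0\}$.
\par
\emph{(1)} For $a\in U_p$, we have $S_a(0)=p+O(\sqrt p)$, and
$S_a(\mm)\ll\sqrt p$ for $\mm\neq0$ in $\mathbf F_p^2$.
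\par
\emph{(2)} If $\mm_1+\cdots+\mm_4=0$ and $P(\mm_1,\mm_2,\mm_3)\neq0$
modulo $p$, then
$$
\sum_{a\in U_p}S_a(\mm_1)S_a(\mm_2)S_a(\mm_3)S_a(\mm_4)\ll p^{5/2}.
$$
The implied constants depend only on $F$.
\end{lemma}

We deduce the theorems first, and prove the three lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{th-max}]
(1) We may assume that $p$ is large. Let $a$ be uniform in the set
$U_p$ of Lemma~\ref{lm-pencil}. Put $K(0)=0$, and
$K(\mm)=S_a(\mm)/\sqrt p$ for $\mm\neq0$. These variables are bounded.
Each term of $Q(M,N)$ is therefore $O(1)$, and it is $O(p^{-1/2})$
unless $P(\mm_1,\mm_2,\mm_3)=0$ modulo $p$.

A non-zero polynomial of degree $d$ over a field vanishes on at most a
proportion $d/\min|X_i|$ of a product of finite sets $X_i$ (the
Schwartz-Zippel lemma). The set of residues with a representative in
$[-M,M]$ has between $M$ and $3M$ elements, and similarly for $N$.
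Hence
$$
Q(M,N)\ll(MN)^3\Bigl(\frac1{\min(M,N)}+\frac1{\sqrt p}\Bigr),
$$
and Lemma~\ref{lm-max} gives
$[R(M,N)]_4\ll\min(M,N)^{-1/4}+p^{-1/8}$.

By~(\ref{eq-fourier}) and Lemma~\ref{lm-pencil}~(1), we have
$$
\max_{|I|,|J|\leq H}|E_a(I\times J)|\ll\frac{H^2}{p^{3/2}}
+\sqrt p\sum_{M,N}\min\Bigl(1,\frac{H\min(M,N)}{p}\Bigr)R(M,N).
$$
The first term is at most $(pH)^{1/4}$. Since $\min(1,x)\leq x^{1/4}$,
each of the $O((\log p)^2)$ terms of the sum has norm
$\ll(H/p)^{1/4}+p^{-1/8}$. This is $\ll(H/p)^{1/4}$ for
$H\geq\sqrt p$, and Minkowski's inequality finishes the proof of~(1).

(2) For $F=XY$ and $a\neq0$, the sum $S_a(m,n)$ equals
$\sqrt p\hypk_p(amn)$ if $mn\neq0$. It equals $-1$ if exactly one of
$m$, $n$ is zero, and $p-1$ if both are. As
$\sum_m\gamma_I(m)=\mathbf 1_I(0)$, formula~(\ref{eq-fourier}) becomes
\begin{equation}\label{eq-hyp}
E_a(I\times J)=\sqrt p\sum_{m,n\neq0}\gamma_I(m)\gamma_J(n)
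\hypk_p(amn)+O(1).
\end{equation}
Lemmas~\ref{lm-max} and~\ref{lm-hyp} provide variables $R(M,N)$ with
\begin{equation}\label{eq-R}
[R(M,N)]_4\ll(MN)^{-1/4}+p^{-1/8}.
\end{equation}
Put $Z=p^2/A$. Since $\min(1,x)\min(1,y)\leq\min(1,xy)$, we get a
bound that is independent of the shape of the box:
$$
\max_{|B|\leq A}|E_a(B)|\leq
\sqrt p\sum_{M,N}\min\Bigl(1,\frac{MN}{Z}\Bigr)R(M,N)+O(1).
$$
At most $j+1$ pairs $(M,N)$ satisfy $MN=2^j$, and
$$
\sum_{j\geq0}(j+1)\min\Bigl(1,\frac{2^j}{Z}\Bigr)2^{-j/4}
\ll Z^{-1/4}\log 2Z.
$$
So the first term of~(\ref{eq-R}) contributes $O(A^{1/4}\log2Z)$. The
second contributes $O(p^{3/8}(\log p)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-limit}~(2)]
Fix $L$ and let $p>2L$. At a point $(i/p,j/p)$ of the grid, we
expand $\Delta_p$ by~(\ref{eq-hyp}). By~(\ref{eq-gamma}), we have
$\gamma_{\{1,\ldots,i\}}(m)=\beta(m;i/p)+O(1/p)$. The frequencies
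$|m|,|n|\leq L$ therefore contribute $\Delta_p^L+O_L(1/p)$, and the
others are controlled by Lemma~\ref{lm-max}. Thus
\begin{equation}\label{eq-approx}
|\Delta_p-\Delta_p^L|\leq\sum_{\max(M,N)>L}R(M,N)+O_L(p^{-1/2})
\end{equation}
on the grid. The function $\Delta_p^L$ is $O_L(1)$-Lipschitz, so it
differs from its bilinear interpolation by $O_L(1/p)$. Interpolation
takes convex combinations of values on the grid,
hence~(\ref{eq-approx}) holds on the whole of $[0,1]^2$.
By~(\ref{eq-R}),
$$
\limsup_{p\to+\infty}\bigl[\|\Delta_p-\Delta_p^L\|_\infty\bigr]_4
\ll L^{-1/4}.
$$
Let $\varphi$ be a bounded Lipschitz function on $C([0,1]^2)$.
Combining the last bound with Propositions~\ref{pr-limit}
and~\ref{pr-finite}, we find
$$
\limsup_{p\to+\infty}
|\expect(\varphi(\Delta_p))-\expect(\varphi(\Delta))|
\ll_\varphi L^{-1/4}.
$$
We let $L\to+\infty$. Bounded Lipschitz functions determine
convergence in law, so the theorem follows.
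\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-max}]
We claim that, for every interval $I$, we can write
$$
\gamma_I(m)=b(m)\sum_\theta c_\theta\,e(m\theta)
\quad(m\in\mathcal D_M),\qquad
\sum_\theta|c_\theta|\leq\frac2M\min\Bigl(1,\frac{M|I|}{p}\Bigr),
$$
where the sum is finite, $|b|\leq1$, and $b$ is one of at most two
functions that do not depend on $I$. If $M|I|\leq p$, which is always
the case for $M=1$, this is the definition of $\gamma_I$, with $b=1$.
Otherwise $M\geq2$, and it is~(\ref{eq-gamma}), with
$b(m)=M\kappa(m)$. The same applies to $\gamma_J$ on $\mathcal D_N$,
with a function $b'$.

For each of the at most four pairs $(b,b')$, let
$$
S_{b,b'}(\theta,\eta)=\sum_{m\in\mathcal D_M}\sum_{n\in\mathcal D_N}
b(m)b'(n)K(m,n)e(m\theta+n\eta).
$$
The required pointwise inequality holds with
$$
R(M,N)=\frac4{MN}\max_{b,b'}\|S_{b,b'}\|_\infty.
$$
Now expand $|S_{b,b'}|^4$ and integrate over $\theta$ and $\eta$. Only
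the frequencies with $\mm_1+\mm_2=\mm_3+\mm_4$ survive. After changing
the signs of $\mm_3$ and $\mm_4$, we obtain
$$
\expect\Bigl(\int_0^1\!\!\int_0^1
|S_{b,b'}(\theta,\eta)|^4\,d\theta\,d\eta\Bigr)\leq Q(M,N).
$$
By~(\ref{eq-nik}) with $r=2$, we have
$\expect(\|S_{b,b'}\|_\infty^4)\leq36MN\,Q(M,N)$, and the bound for
$R(M,N)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-hyp}]
Write $\mm_i=(m_i,n_i)$, and assume that all coordinates are non-zero,
since the other terms vanish. There are $O((MN)^3)$ terms in
$Q(M,N)$. By Lemma~\ref{lm-katz}, each is $O(p^{-1/2})$, unless the
four products $m_in_i$ are congruent in pairs modulo $p$, in which
case it is $O(1)$. By symmetry, it is enough to show that the system
$$
\mm_1+\cdots+\mm_4=0,\qquad m_1n_1\equiv m_2n_2,\qquad
m_3n_3\equiv m_4n_4
$$
has $O((MN)^2)$ solutions.

Let $\nu(k,l)$ be the number of pairs with $\mm_1+\mm_2=(k,l)$ and
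$m_1n_1\equiv m_2n_2$. We have $\nu(-k,-l)=\nu(k,l)$, so the number of
solutions is $\sum\nu(k,l)^2$. Clearly $\nu(0,0)\leq4MN$. Substituting
$\mm_2=(k,l)-\mm_1$ makes the congruence linear:
$$
lm_1+kn_1\equiv kl\pmod p.
$$
Here $|k|,|l|<p$. If exactly one of $k$, $l$ is zero, there is no
solution. If neither is zero, then each of $m_1$, $n_1$ determines the
other, so $\nu(k,l)\leq2\min(M,N)$. Finally, any three variables in
$m_1n_1\equiv m_2n_2$ determine the fourth, so
$\sum\nu(k,l)\leq8MN\min(M,N)$. Altogether,
$$
\sum_{k,l}\nu(k,l)^2\leq16(MN)^2+16MN\min(M,N)^2\leq32(MN)^2,
$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-pencil}]
Let $d=\deg F$; non-degeneracy implies $d\geq2$. By Noether's
theorem~\cite[Ch.~V, Th.~2A]{schmidt}, there are integral forms in the
coefficients of a polynomial of degree at most $d$ which, over any
field, all vanish exactly when that polynomial is not absolutely
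irreducible of degree $d$. One of these forms, evaluated at $F-T$,
gives a non-zero polynomial $G\in\Zz[T]$. We take $p>d$ so large that
$G$ is non-zero modulo $p$ and that $1$, $\partial_XF$, $\partial_YF$
are linearly independent modulo $p$.

If $a\in\bar{\mathbf F}_p$ and $G(a)\neq0$, the curve $\mathcal C_a$
with equation $F=a$ is irreducible of degree $d$. A non-zero linear
form is non-constant on $\mathcal C_a$. Its poles on the normalization
have order at most $d<p$, so it is not of the form $h^p-h$ plus a
constant. Part (1) therefore follows from Weil's estimate for the
number of points and from the bound for exponential sums along
curves~\cite[Th.~6]{bombieri}.

For (2), consider the scheme over $\Zz$
$$
V=\{(z_1,\ldots,z_4)\in(\Aa^2)^4\,\mid\,
F(z_1)=\cdots=F(z_4),\ G(F(z_1))\neq0\}
$$
and the morphism
$$
\phi:V\to\Aa^6,\qquad
\phi(z_1,\ldots,z_4)=(z_1-z_4,z_2-z_4,z_3-z_4).
$$
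With $\xi=(\mm_1,\mm_2,\mm_3)$, the sum to be estimated is
$$
\Sigma(\xi)=\sum_{z\in V(\Fp)}\psi_p(\xi\cdot\phi(z)).
$$

We first claim that, over $\bar{\mathbf F}_p$,
\begin{equation}\label{eq-dim}
\dim(V\times_{\Aa^6}V)\leq5.
\end{equation}
A point of this fiber product consists of $z\in V$ and $t\in\Aa^2$
such that $(z_1+t,\ldots,z_4+t)\in V$. The part where $t=0$ is $V$,
which has dimension $5$. On the part where $t\neq0$, consider the map
to $\Aa^4$ given by $(t,a,a')$, where $a=F(z_1)$ and $a'=F(z_1+t)$.
Its fibers are the sets $(\mathcal C_a\cap(\mathcal C_{a'}-t))^4$. It
suffices to show that they are finite.

If one of them is infinite, the two irreducible curves coincide. Their
equations are then proportional and have the same leading form, so
$F(z+t)-F(z)$ is a constant $c$. The expression $F(z+jt)-F(z)-jc$ is a
polynomial of degree less than $p$ in $j$, and it vanishes for all
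$j\in\Fp$. Hence it is zero. Its linear coefficient gives
$t_1\partial_XF+t_2\partial_YF=c$, which is impossible for $t\neq0$.
This proves~(\ref{eq-dim}).

By~(\ref{eq-dim}), the set of $w\in\Aa^6$ with
$\dim\phi^{-1}(w)\geq e$ has dimension at most $5-2e$. Fix a prime
$\ell\neq p$ and let $\mathcal K=R\phi_!\bar{\mathbf Q}_\ell[5]$. The
stalk of $\mathcal H^j(\mathcal K)$ at $w$ is
$H_c^{j+5}(\phi^{-1}(w),\bar{\mathbf Q}_\ell)$, which vanishes unless
$2\dim\phi^{-1}(w)\geq j+5$. Thus the support of
$\mathcal H^j(\mathcal K)$ has dimension at most $-j$ for all $j$. In
other words, $\mathcal K$ is semiperverse.

The Fourier transform is exact for the perverse $t$-structure, so it
preserves this property (see~\cite{katz-laumon}
and~\cite[Th.~1.3.2.3]{laumon}). Let $\pi:V\times\Aa^6\to\Aa^6$ be the
projection, and let $\mathcal L$ be the Artin-Schreier sheaf attached
to $\psi_p(\xi\cdot\phi(z))$. By base change and the projection
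formula, the Fourier transform of $\mathcal K$ is
$R\pi_!\mathcal L[11]$. Consequently
\begin{equation}\label{eq-supp}
\dim\operatorname{Supp}R^i\pi_!\mathcal L\leq11-i.
\end{equation}

We now use the uniformity theorem of Katz and Laumon, in the form
of~\cite[Th.~2.1]{fouvry-katz}. Let $\pi:X\to T$ be a morphism of
separated schemes of finite type over $\Zz$, and let $f$ be a function
on $X$. The theorem provides a constant $C$ and, after finitely many
primes are inverted, a stratification of $T$ with the following
property: for all large $p$, the sheaves
$R^i\pi_!\mathcal L_{\psi_p(f)}$ are lisse on the reduction of each
stratum, and the sum of the dimensions of their stalks at any point is
at most $C$.

In our case, the stratum containing the generic point of $\Aa^6_{\Zz}$
contains an open set $\{P\neq0\}$, where $P$ is a non-zero integral
polynomial. For large $p$, the reduction of this open set is non-empty
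and connected of dimension $6$. For $i\geq6$, the sheaf
$R^i\pi_!\mathcal L$ is lisse there, and it has proper support
by~(\ref{eq-supp}), so it is zero there. For $i\leq5$, it has weights
at most $i$ by Deligne's theorem~\cite[Th.~3.3.1]{weilii}. The trace
formula now gives $|\Sigma(\xi)|\leq Cp^{5/2}$ whenever $P(\xi)\neq0$
modulo $p$.
\end{proof}

\section{Applications}\label{sec-applis}

We first count the curves that fail to be equidistributed in some box.

\begin{proposition}\label{pr-except}
Let $0<\eta\leq1$, and call a box $B$ \emph{bad for $a$} if
$|E_a(B)|>\eta|B|/p$.
\par
\emph{(1)} Let $F$ be non-degenerate, and let $H$ be an integer with
$\sqrt p\leq H\leq p/2$. The number of $a\in\Fp$ having a bad box with
both sides at least $H$ is
$$
\ll_F 1+\eta^{-4}p^6H^{-7}(\log p)^8.
$$
\par
\emph{(2)} Let $F=XY$ and $1\leq A\leq p^{3/2}$. The number of
$a\in\Fpt$ having a bad box of area at least $A$ is
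$$
\ll\eta^{-4}p^{13/2}A^{-4}(\log p)^8.
$$
\end{proposition}

\begin{proof}
(1) A box with sides at least $H$ is a disjoint union of boxes with
sides between $H$ and $2H$. If it is bad, then so is one of these,
since $E_a$ is additive. In that case
$$
\max_{|I|,|J|\leq2H}|E_a(I\times J)|>\eta H^2/p.
$$
By Theorem~\ref{th-max}~(1) and Markov's inequality, the number of
such $a\in U_p$ is
$$
\ll p\cdot pH(\log p)^8\cdot(\eta H^2/p)^{-4}.
$$

(2) Suppose that some bad box satisfies $A'\leq|B|<2A'$, where
$A'=2^jA\leq p^2$. We apply Theorem~\ref{th-max}~(2) with the area
$\min(2A',p^2)$. The number of such $a$ is
$$
\ll p\,(A'+p^{3/2})(\log p)^8(\eta A'/p)^{-4},
$$
and we sum over $j\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
We may assume that $p$ is large. Apply Proposition~\ref{pr-except}
with $\eta=p^{-\eps/2}$, $H=\lceil p^{5/7+\eps}\rceil$ and
$A=p^{11/8+\eps}$. The two bounds are $O(p^{1-5\eps}(\log p)^8)$ and
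$O(p^{1-2\eps}(\log p)^8)$.
\end{proof}

\begin{remark}
Just below the Weil range, the exceptional set for the hyperbola is
much smaller. For small $\delta>0$, at most
$O(p^{1/2+4\delta}(\log p)^8)$ hyperbolas miss some box of area at
least $p^{3/2-\delta}$. So almost every $a$ in \emph{any} prescribed
set of $p^{1/2+5\delta}$ residues gives a hyperbola that meets all
such boxes.
\end{remark}

We turn to the discrepancy. For $\varphi\in C([0,1]^2)$, put
$$
\mathcal M(\varphi)=\max_{s,s',t,t'}
|\varphi(s,t)-\varphi(s',t)-\varphi(s,t')+\varphi(s',t')|.
$$
This is a seminorm with $\mathcal M(\varphi)\leq4\|\varphi\|_\infty$,
so it is continuous. We define $D=\mathcal M(\Delta)$.

\begin{proof}[Proof of Theorem~\ref{th-tails}]
For $\varphi=\Delta_p$, the expression inside the absolute value is
piecewise affine in each of the four variables, so the maximum is
attained on the grid. Thus $\sqrt p\,\mathcal M(\Delta_p)$ is the
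maximum of $|E_a(I\times J)|$ over subintervals $I$, $J$ of
$\{1,\ldots,p\}$. Every interval of $\Fp$ is such a subinterval or the
complement of one. Moreover $E_a(\Fp\times J)$ and $E_a(I\times\Fp)$
are $O(1)$. Hence
$$
\frac{D_p}{\sqrt p}=\mathcal M(\Delta_p)+O(p^{-1/2}),
$$
and convergence in law follows from Theorem~\ref{th-limit}. By
Theorem~\ref{th-max}~(2) with $A=p^2$, the fourth moments of
$D_p/\sqrt p$ are bounded. So the expectations also converge.

For the upper bound on the tail, let $T$ be large, and let $L$ be the
largest power of $2$ with $C_1(\log2L)^2\leq T/8$. Then
$\log L\gg\sqrt T$. By~(\ref{eq-series}),
$$
\proba(D\geq T)\leq\proba(\|\Delta-\Delta^L\|_\infty\geq1)
\leq(C_2\sqrt r\,L^{-1/4})^{2r}
$$
for every integer $r\geq3$. For
$r=\lfloor\sqrt L/(2C_2)^2\rfloor$, this is at most $4^{-r}$, which is
a bound of the required form.

For the lower bound, note that $\Delta$ vanishes when $s=0$ or $t=0$,
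so that $D\geq|\Delta(\frac12,\frac12)|$. The coefficient
$\beta(m;\frac12)$ equals $1/(i\pi m)$ for odd $m$, and vanishes for
even $m$. Hence
$$
\Delta(\tfrac12,\tfrac12)=
-\frac2{\pi^2}\sum_{k\text{ odd}}\frac{\tau(|k|)}{k}\,\st_k,
$$
the series converging in $L^2$. The term $k=1$ has a density and is
independent of the others. The sum therefore has no atom, and $D>0$
almost surely.

Let $u=\proba(\st_1\leq-1)>0$. With probability at least $u^y$, we
have $\st_k\leq-1$ for all odd $k$ with $1\leq k\leq y$. The sum of
the remaining terms is symmetric and independent of this event. So,
with probability at least $u^y/2$,
$$
D\geq\frac2{\pi^2}\sum_{\substack{1\leq k\leq y\\ k\text{ odd}}}
\frac{\tau(k)}k
\geq\frac2{\pi^2}\Bigl(\sum_{\substack{1\leq m\leq\sqrt y\\ m\text{ odd}}}
\frac1m\Bigr)^2\gg(\log y)^2.
$$
It remains to take $\log y$ to be a large multiple of $\sqrt T$.
\end{proof}

\section{Final remarks}\label{sec-other}

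\subsection{Variants}

Lemma~\ref{lm-max} uses nothing about curves, and its proof works in
any dimension. It can be applied to any family of functions modulo $p$
for which one controls the balanced correlations of four Fourier
coefficients.

One expects Theorem~\ref{th-main}~(2) to hold for boxes of area
$p^{1+\eps}$. The exponent $11/8$ comes from the second term of
Lemma~\ref{lm-hyp}, where the errors in Lemma~\ref{lm-katz} are added
in absolute value. Enough cancellation among these errors would answer
the following question, and would lower $11/8$ to $4/3$.

\begin{problem}
For $F=XY$, $p\leq A\leq p^2$ and $\eps>0$, is it true that
$$
\frac1{p-1}\sum_{a\in\Fpt}\max_{|B|\leq A}|E_a(B)|^4\ll_\eps Ap^{\eps}\,?
$$
\end{problem}

Theorem~\ref{th-max}~(2) gives this for $A\geq p^{3/2}$.

\subsection{Related works}

(1) Theorems~\ref{th-limit} and~\ref{th-tails} are modeled on the
results of Kowalski and Sawin~\cite{ks} for paths. The use of a random
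Fourier series with Sato-Tate coefficients is theirs. They obtain
tightness from bounds for short sums on each individual interval. The
same kind of hypothesis is used by Autissier, Bonolis and
Lamzouri~\cite{abl}, who determine the distribution of the maximum of
such paths in a uniform range. Moments of the maximum of character
sums were bounded earlier by Montgomery and Vaughan~\cite{mv}.

(2) Bounding a random Fourier series through the supremum norms of its
dyadic blocks is a classical method, going back to Salem and
Zygmund~\cite{sz}. The generic estimate in Lemma~\ref{lm-pencil}~(2)
follows the method of Katz and Laumon~\cite{katz-laumon}. Fouvry and
Katz~\cite{fouvry-katz} used that method to count the points of a
fixed variety in boxes. The additional ingredient here
is~(\ref{eq-dim}), which allows us to restrict to frequencies with sum
zero.

(3) Mean-square discrepancies of modular hyperbolas have been studied
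by Humphries~\cite{humphries}, and recently by Borda and
Giannoni~\cite{bg}, who also average over $a$. Those quantities are
integrals over the test sets, whereas $D_p(a)$ is a supremum. The
independence of the sums $\hypk_p(ak)$ was used by Fouvry, Ganguly,
Kowalski and Michel~\cite{fgkm} to prove a Gaussian law for the
divisor function in arithmetic progressions, where the test function
is fixed.

\end{document}
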